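\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\Sy}{\mathcal S}
\newcommand{\K}{\mathbb K}
\newcommand{\lmin}{\mathsf{lmin}}
\newcommand{\rmax}{\mathsf{rmax}}
\newcommand{\sect}[1]{\bigskip\refstepcounter{section}
\begin{center}\large\textbf{\thesection}\quad\textsc{#1}\end{center}}
\begin{document}

\begin{center}
{\large\bf ON PERMUTATION CLASSES DEFINED BY DIAGRAM CORNERS}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent\textsc{Abstract.}
Reifegerste showed that a permutation avoids $1243$ and $2143$ exactly when all its diagram corners have rank at most $1$, and that every upper bound on the rank amounts to pattern avoidance. We determine all conditions on the position and rank of single corners which amount to pattern avoidance. For each of them, unless it is vacuous, the generating function is rational in $x$ and two explicit square roots. For a two-parameter family we find it in closed form. This family contains the Schr\"oder permutations and the permutations indexing Schubert varieties defined by inclusions.\par}

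\sect{Introduction}

A permutation $\pi=\pi_1\cdots\pi_n\in\Sy_n$ \emph{contains the pattern} $\tau$ if one of its subsequences is ordered like $\tau$, and \emph{avoids} $\tau$ if none is. A set of permutations containing all patterns of its members is a \emph{class}. Its generating function is $\sum x^{|\pi|}$, where $|\pi|$ is the length and the empty permutation is included.

We draw $\pi$ as an array with dots in the squares $(i,\pi_i)$, and identify entries with dots. The \emph{diagram} consists of the squares $(i,j)$ with $\pi_i>j$ and $\pi^{-1}_j>i$. Its southeast corners form Fulton's essential set \cite{fulton}; we call them the \emph{corners} of $\pi$. Thus $(i,j)$ is a corner if and only if
\begin{equation}\label{corner}
\pi_i>j\ge\pi_{i+1}\quad\text{and}\quad\pi^{-1}_j>i\ge\pi^{-1}_{j+1}.
\end{equation}
Cutting the array after row $i$ and after column $j$, where $0\le i,j\le n$, produces four quadrants. Let $a=a_\pi(i,j)$ be the number of dots in the northwest one. The northeast, southwest and southeast quadrants then contain
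\[
b=i-a,\qquad c=j-a,\qquad d=n-i-j+a
\]
dots. For a corner, $a$ is its \emph{rank}. We call $d$ its \emph{dual rank} and $(a,b,c,d)$ its \emph{type}. The type holds the same information as $n$, the position and the rank. For instance, the corners $(1,3)$, $(3,3)$ and $(3,5)$ of $426153$ have the types $(0,1,3,2)$, $(1,2,2,1)$ and $(2,1,3,0)$.

Reifegerste \cite[Theo.~2.1 and 5.1]{reif} proved that all corners of $\pi$ have rank at most $m-3$ if and only if $\pi$ avoids the set $T_m$ of patterns in $\Sy_m$ which end with $m,m-1$. For $T_4=\{1243,2143\}$ these permutations are counted by the Schr\"oder numbers \cite{kremer}, and for general $m$ they were counted in \cite{barcucci}. Among the Schr\"oder permutations, avoiding $213\cdots k$ means that all dual ranks are at most $k-3$, see \cite[Theo.~3.3]{reif}; the enumeration is in \cite{egge}.

A result of the same kind comes from geometry. Gasharov and Reiner \cite{gr} characterized the Schubert varieties defined by inclusions. In our orientation, every corner has rank $0$ or dual rank $0$ if and only if $\pi$ avoids $1324$, $24153$, $31524$ and $426153$; see also \cite{uw}. This class was enumerated by Albert and Brignall \cite{ab}.

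Here we treat all conditions on types at once. By a \emph{type} we mean any quadruple $(a,b,c,d)$ of nonnegative integers with $b,c\ge1$. For a set $U$ of types, let $\C(U)$ consist of the permutations having no corner with type in $U$. Theorem~\ref{char} shows that $\C(U)$ is a class exactly when $U$ is an upper set for the componentwise order. Our main result, Theorem~\ref{main}, says that for nonempty $U$ the generating function then lies in
\[
\mathbb Q\bigl(x,\sqrt{\Delta_r},\sqrt{\Delta_s}\,\bigr),\qquad
\Delta_k=1-2(k+1)x+(k-1)^2x^2,
\]
where $r=r(U)$ is the least rank and $s=s(U)$ the least dual rank occurring in $U$.

The basic examples are the classes $\C_{r,s}$ of permutations in which every corner has rank less than $r$ or dual rank less than $s$. Reifegerste's classes are the $\C_{m-2,0}$, and that of Gasharov and Reiner is $\C_{1,1}$. Theorem~\ref{formula} gives the generating functions of the $\C_{r,s}$ explicitly.

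Section 2 contains the characterization and a map which lowers ranks. In Section 3 we count $\C_{1,1}$ by left-to-right minima and right-to-left maxima. Section 4 transfers the result to $\C_{r,s}$ by means of lattice paths, and Section 5 treats arbitrary upper sets. We close with two questions.

\sect{A description of the classes defined by corners}

By \eqref{corner}, taking the inverse and rotating the array by a half-turn both send corners to corners. They change the type $(a,b,c,d)$ into $(a,c,b,d)$ and $(d,c,b,a)$, respectively. Corners can also be lifted from patterns.

\begin{lemma}\label{lift}
Let a set $X$ of dots of $\pi$ form the pattern $\tau$. For every corner of $\tau$ there is a corner of $\pi$ which divides $X$ into the same four parts.
\end{lemma}

\begin{proof}
Let $(i,j)$ be the corner of $\tau$. Let $p<p'$ be the $i$th and $(i+1)$st rows meeting $X$, and $q<q'$ the $j$th and $(j+1)$st columns meeting $X$. By \eqref{corner}, $(p,q)$ is a diagram square of $\pi$. Walk south and east inside the diagram until a corner is reached. Since $\pi_{p'}\le q$ and $\pi^{-1}_{q'}\le p$, the walk enters neither row $p'$ nor column $q'$.
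\end{proof}

\begin{theorem}\label{char}
The set $\C(U)$ is a class if and only if $U$ is an upper set. In this case it is defined by finitely many forbidden patterns: those having a corner of type $(a,b',c',d)$, where $(a,b,c,d)$ is a minimal element of $U$, $b\le b'\le\max(b,2)$ and $c\le c'\le\max(c,2)$.
\end{theorem}

\begin{proof}
If $U$ is an upper set, then $\C(U)$ is a class by Lemma~\ref{lift}, and it contains none of the listed patterns. The list is finite by Dickson's lemma. Suppose that $\pi$ has a corner $(i,j)$ whose type is at least the minimal element $(a,b,c,d)$. The corner survives the deletion of any dots outside the rows $i,i+1$ and the columns $j,j+1$. These lines hold at most two northeast dots, at most two southwest dots, and no others. So we can delete dots until a listed pattern remains.

For the converse, cut an identity permutation into consecutive runs of lengths $a,c,b,d$, and exchange the two middle runs. The result has a single corner, of type $(a,b,c,d)$, and it contains the permutations built in this way from all smaller types. Hence, if $\C(U)$ is a class, the complement of $U$ is closed downwards.
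\end{proof}

\begin{remark}
Let $U=\{a\ge m-2\}$. The listed patterns include $T_m$, and each of them contains a member of $T_m$, formed by the northwest dots and the dots in row $i$ and column $j$. This recovers \cite[Theo.~2.1 and 5.1]{reif}.
\end{remark}

A \emph{block} is a nonempty set of entries whose positions and values are both consecutive. A permutation is \emph{simple} if its only proper blocks are single entries. The \emph{inflation} $\sigma[\beta_1,\ldots,\beta_k]$ arises by replacing the $l$th dot of $\sigma$ with a block of pattern $\beta_l$. Inflations of $12$ and $21$ are called sums and skew sums, written with $\oplus$ and $\ominus$. The \emph{offset} of a block is the quadruple counting the dots northwest, northeast, southwest and southeast of it.

\begin{lemma}\label{infl}
The corners of $\sigma[\beta_1,\ldots,\beta_k]$ are the corners of $\sigma$, with the $l$th dot counted $|\beta_l|$ times in the type, and the corners of the blocks $\beta_l$, with the offset of the block added to the type.
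\end{lemma}

\begin{proof}
For a corner $(i,j)$, condition \eqref{corner} shows that the rows $i,i+1$ both meet $\beta_l$ if and only if the columns $j,j+1$ do. If so, \eqref{corner} is the condition for a corner of $\beta_l$. If both cuts run between blocks, it is the condition for a corner of $\sigma$.
\end{proof}

Let $\lmin(\pi)$ and $\rmax(\pi)$ be the numbers of left-to-right minima and right-to-left maxima. The next map takes over the role of the surjection $\phi$ in \cite{reif}. The distinction between low and other entries in its proof is the one used in \cite{reif2}.

\begin{prop}\label{trunc}
Let $r\ge1$ and $n\ge r-1$. For $\pi\in\Sy_n$ there is a permutation $\sigma=\phi_r(\pi)\in\Sy_{n-r+1}$ with
\[
a_\sigma(i,j)=\max\{a_\pi(i+r-1,j+r-1)-r+1,\;0\}.
\]
\begin{itemize}
\item[a)] For $a\ge r$, the corners of $\pi$ of type $(a,b,c,d)$ correspond to the corners of $\sigma$ of type $(a-r+1,b,c,d)$.
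\item[b)] Every $\sigma\in\Sy_{n-r+1}$ has exactly $(r-1)!\,r^{\lmin(\sigma)}$ preimages.
\end{itemize}
\end{prop}

\begin{proof}
Put $f=\max\{a_\pi-r+1,0\}$. The function $a_\pi$ is nondecreasing, and its mixed differences $a_\pi(i,j)-a_\pi(i-1,j)-a_\pi(i,j-1)+a_\pi(i-1,j-1)$ form the matrix of $\pi$. As $f$ is a convex nondecreasing function of $a_\pi$, its mixed differences are nonnegative integers too. By the boundary values of $f$, their row and column sums are $0$ in the first $r-1$ rows and columns and $1$ elsewhere. So they define $\sigma$.

{\bf a)} Condition \eqref{corner} says that $a_\pi$ has the same value at $(i-1,j)$, $(i,j-1)$ and $(i,j)$, and is larger by one at $(i+1,j)$ and $(i,j+1)$. If $a_\pi(i,j)\ge r$, that is, $f(i,j)\ge1$, then $f=a_\pi-r+1$ at all five points.

{\bf b)} Call an entry of $\pi$ \emph{low} if fewer than $r$ smaller entries precede it. Wherever $f(i-1,j-1)\ge1$, the mixed differences of $f$ and $a_\pi$ at $(i,j)$ agree. So the dots of $\pi$ which are not low are the translates of the dots of $\sigma$ which are not left-to-right minima. Therefore $\sigma$ determines these dots, as well as the sets of positions and values of the $\lmin(\sigma)+r-1$ low entries.

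Place the low values in decreasing order. Each must take one of the first $r$ free positions, so there are at most $(r-1)!\,r^{\lmin(\sigma)}$ preimages. Since $\sum_\sigma r^{\lmin(\sigma)}=r(r+1)\cdots n$, these bounds add up to $n!$. Hence all of them are attained.
\end{proof}

Conjugating $\phi_s$ by the half-turn gives a map $\psi_s$, which acts in the same way on dual ranks and right-to-left maxima. If $\sigma=\psi_s(\tau)$ has length $m$, then
\begin{equation}\label{psi}
a_\sigma(i,j)=\max\{a_\tau(i,j),\;i+j-m\}.
\end{equation}

\sect{Corners of rank $0$ or dual rank $0$}

The patterns $1324$, $24153$, $31524$ and $426153$ have the corners $(2,2)$, $(2,3)$, $(3,2)$ and $(3,3)$, each with $a=d=1$. So the members of $\C_{1,1}$ avoid them. By Lemma~\ref{infl}, a skew sum lies in $\C_{1,1}$ exactly when its summands do.

Let $\W$ be the set of skew indecomposable members of $\C_{1,1}$ of length at least $2$. The reflection in the antidiagonal preserves $\W$. It exchanges the first entry with the largest one, and left-to-right minima with right-to-left maxima. In this section, ``symmetry'' refers to this reflection.

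\begin{lemma}\label{peel}
Every $\pi\in\W$ of length $n\ge3$ satisfies at least one of the following conditions:
\begin{itemize}
\item[(i)] for some $k\ge2$, the first $k$ entries form a block not containing $n$;
\item[(ii)] for some $k\ge2$, the $k$ largest entries form a block not containing $\pi_1$;
\item[(iii)] $\pi_2=n$;
\item[(iv)] $\pi_1=n-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that none holds, and put $p=\pi_1$, $q=\pi^{-1}_n$. Then $p\le n-2$ and $q\ge3$. Divide the entries standing between $p$ and $n$ into the set $L$ of those less than $p$ and the set $M$ of the others. Divide the entries after $n$ into the set $O$ of those less than $p$ and the set $R$ of the others. Symmetry exchanges $L$ and $R$. Since $1324$ is avoided, $M$ is increasing.

If $L\ne\emptyset$, then some $e\in O$ exceeds some $l\in L$. Indeed, the initial segment ending with the last entry $l'$ of $L$ is not a block, so a later entry $e$ lies between its minimum and its maximum. If $e>p$, then $e<m$ for some $m\in M$ in the segment. Then $e\in R$, and $p\,m\,l'\,n\,e$ has the pattern $24153$. Hence $e\in O$, as claimed. By symmetry, if $R\ne\emptyset$, then some $f\in O$ precedes some $g\in R$.

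Suppose that $L$ and $R$ are both nonempty. If $e$ precedes $g$, then $p\,l\,n\,e\,g$ has the pattern $31524$. If $f>l$, then $p\,l\,n\,f\,g$ has this pattern. Otherwise $p\,l\,n\,f\,g\,e$ has the pattern $426153$.

By symmetry we may therefore assume $R=\emptyset$, so that $M$ consists of $p+1,\ldots,n-1$. As (i) and (ii) fail, $\pi_2$ and $l'=\pi_{q-1}$ belong to $L$. The segment before $m=p+1$ is not a block, so it contains an entry $l$ with $l<e<p$ for some $e$ after $m$. No entry of $L$ after $m$ exceeds $l$, for it would form $1324$ with $l$, $m$ and $n$. Thus $l'<l$ and $e\in O$, and $l\,m\,l'\,n\,e$ has the pattern $24153$. This is a contradiction.
\end{proof}

Let $\beta$ be the pattern of the shortest block in (i). It avoids $132$ because $n$ follows it. If $\beta_2>\beta_1$, then $\beta_2=\beta_1+1$. Otherwise, avoidance of $132$ forces the segment from $\beta_1$ to $\beta_1-1$ to be a block with maximum $\beta_1$. Hence
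\begin{equation}\label{short}
\beta=12\quad\text{or}\quad\beta=1\ominus\alpha,\quad\text{where $\alpha$ avoids $132$ and ends with its maximum.}
\end{equation}
None of these permutations has a shorter initial block of length at least $2$.

Each case of the lemma gives a \emph{reduction} of $\pi$. In case (i) we delete the shortest block except for $\pi_1$, and in case (ii) the shortest block except for $n$. In cases (iii) and (iv) we delete $n$ and $\pi_1$, respectively. The result lies in $\W$, since a skew decomposition of it would extend to $\pi$.

No entry of a member of $\W$ is both a left-to-right minimum and a right-to-left maximum. Give these two kinds of entries the weights $u$ and $v$, and all other entries the weight $x$. Let $W=W(u,v,x)$ be the total weight of $\W$. Define power series without constant term by
\[
A=u+\frac{xA}{1-A},\qquad B=v+\frac{xB}{1-B}.
\]
A $132$-avoiding permutation is a skew sum of $132$-avoiding permutations which end with their maximum. So $A$ counts the latter, with weight $u$ for left-to-right minima and $x$ for the other entries.

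\begin{theorem}\label{W}
With $Q=1-x-A-B$ we have $\displaystyle W=\frac{uv\,Q}{Q^2-AB}$.
\end{theorem}

\begin{proof}
We apply inclusion-exclusion to the four conditions of Lemma~\ref{peel}. Inflating the first entry of any member of $\W$ by a permutation \eqref{short} gives a member of $\W$, by Lemma~\ref{infl}. So (i) contributes $(x+A)W$, and by symmetry (ii) contributes $(x+B)W$.

Inserting a new maximum $n$ in the second position of a member of $\W$ keeps it skew indecomposable. Suppose that the result has a corner $(i,j)$ with $a,d\ge1$. Then $j\le n-2$, and the first $i$ entries include $n$, $j+1$ and a northwest dot, so $i\ge3$. The corner therefore survives the deletion of $n$ with the same $a$ and $d$, which is impossible. Hence (iii) contributes $vW$, and (iv) contributes $uW$.

The pairs (i),(iii) and (ii),(iv) and (iii),(iv) are incompatible, so no three conditions hold together. If (ii) and (iii) hold, the shortest block in (ii) is not $12$, and the reduction leaves $12$ or a permutation satisfying (iii). This contributes $B(uv+vW)$. By symmetry, (i) and (iv) contribute $A(uv+uW)$. If (i) and (ii) hold, the two shortest blocks are disjoint unless $\pi$ begins with $n-2,n-1,n$, that is, unless $\pi=123$. This contributes $(x+A)(x+B)W+uvx$. Altogether,
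\[
W-uv=(2x+A+B+u+v)W-(x+A)(x+B)W-uvx-A(uv+uW)-B(uv+vW).
\]
Using $u(1-A)=A(1-x-A)$ and $v(1-B)=B(1-x-B)$, this becomes $(Q^2-AB)W=uvQ$.
\end{proof}

\sect{A correspondence to Motzkin paths}

Let $r\ge s\ge1$, $\delta=r-s$ and $\Phi=\psi_s\circ\phi_r$. By Proposition~\ref{trunc}a, a permutation $\pi$ of length $n\ge r+s-2$ lies in $\C_{r,s}$ if and only if $\Phi(\pi)\in\C_{1,1}$. To count the fibres of $\Phi$ we use a shifted form of the classical encoding of permutations by weighted Motzkin paths, see \cite{biane,flajolet}.

Uncover $\pi$ while $(i,j)$ moves from $(0,n)$ to $(n,0)$. At each stage we know the pattern of the dots outside the southwest quadrant, and the quadrant of each of them. When $i$ increases, the dot in the next row is either the first southeast dot, and $d$ drops by one, or it is new, and $a$ grows by one. A new dot can be placed among the northwest dots in $a+1$ ways. When $j$ decreases, the dot in column $j$ is either the largest northwest dot, and $a$ drops by one, or it is new, and $d$ grows by one. Here there are $d+1$ ways. For a fixed route, $\Sy_n$ is thus in bijection with the sequences of choices in which $a$ and $d$ stay nonnegative and end at $0$.

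For $n\ge\delta$ we take the route with $\delta$ row steps, then $n-\delta$ double steps (a row step followed by a column step), and finally $\delta$ column steps. The first part allows $\delta!$ choices and the last part one. After $t$ double steps we are at $(\delta+t,n-t)$, where $a=d+\delta$. Call $d$ the \emph{height} at time $t$. The heights form a Motzkin path from $0$ to $0$, and the numbers of choices for a double step starting at height $h$ are
\[
L_{h,h+1}=(h+1)(h+\delta+1),\qquad L_{h,h}=2h+\delta+1,\qquad L_{h,h-1}=1.
\]
Let $L$ be the tridiagonal matrix with these entries and indices $0,\ldots,s-1$. Let $E$ be the matrix of the same size whose only nonzero entry is $E_{s-1,s-1}=1$.

\begin{prop}\label{fibre}
Put $M(1)=L$, and $M(\gamma)=r^{\lmin(\gamma)}s^{\rmax(\gamma)}E$ for $|\gamma|\ge2$. If $\sigma=\gamma_1\ominus\cdots\ominus\gamma_k$ with skew indecomposable summands, then
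\[
|\Phi^{-1}(\sigma)|=\delta!\,\bigl(L^{s-1}M(\gamma_1)\cdots M(\gamma_k)L^{s-1}\bigr)_{0,0}.
\]
\end{prop}

\begin{proof}
First let $\gamma$ be skew indecomposable of length $m\ge2$, and let $\psi_s(\tau)=\gamma$. By \eqref{psi}, $a_\tau$ and $a_\gamma$ agree for $i+j\le m$, and both are positive at $(i,m-i)$ for $0<i<m$. The left-to-right minima of a permutation are the minimal points at which $a$ is positive. Hence $\lmin(\tau)=\lmin(\gamma)$, and Proposition~\ref{trunc}b gives
\begin{equation}\label{indec}
|\Phi^{-1}(\gamma)|=(r-1)!\,(s-1)!\,r^{\lmin(\gamma)}s^{\rmax(\gamma)}.
\end{equation}

In general, if $\sigma=\Phi(\pi)$ has length $m$, then
\begin{equation}\label{Phi}
a_\sigma(i,j)=\max\{a_\pi(i+r-1,j+r-1)-r+1,\;0,\;i+j-m\}.
\end{equation}
Now $\sigma$ splits as a skew sum after position $i$ exactly when $a_\sigma(i,m-i)=0$, that is, when the height at time $s-1+i$ is at most $s-1$. So the summands of length at least $2$ correspond to the \emph{excursions}: the parts of the path which begin and end at height $s-1$ and are higher in between. The remaining steps are the first $s-1$, the last $s-1$, and one for each summand of length $1$. They are counted by $L$.

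Consider an excursion from the point $z$ to the point $z'$. Delete the dots northeast of $z$ and southwest of $z'$, and call the remaining pattern $\pi^\circ$. The function $a$ is unchanged on the square spanned by $z$ and $z'$, so by \eqref{Phi} the corresponding summand is $\gamma=\Phi(\pi^\circ)$. The permutation $\pi^\circ$ records the choices made during the excursion and the initial state. This state is the pair of patterns formed by its first $r-1$ entries and by its $s-1$ largest entries, and these two sets of entries are disjoint. Conversely, every member of $\Phi^{-1}(\gamma)$ arises from exactly one initial state and one sequence of choices, since its own path consists of $s-1$ rises, one excursion and $s-1$ falls.

Rearranging the first $r-1$ entries of $\pi^\circ$ among themselves, or the $s-1$ largest ones, does not affect \eqref{Phi}. So all $(r-1)!\,(s-1)!$ initial states are equally frequent in $\Phi^{-1}(\gamma)$. By \eqref{indec}, each is followed by exactly $r^{\lmin(\gamma)}s^{\rmax(\gamma)}$ sequences of choices which produce $\gamma$. This gives the factor $M(\gamma)$.
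\end{proof}

Let $F_{r,s}$ be the generating function of $\C_{r,s}$. The half-turn shows $F_{r,s}=F_{s,r}$. For $u=kx$ the series $A$ becomes
\[
A_k=\tfrac12\bigl(1+(k-1)x-\sqrt{\Delta_k}\,\bigr).
\]

\begin{theorem}\label{formula}
Let $r\ge s\ge1$, $\delta=r-s$ and $Q=1-x-A_r-A_s$. Then
\[
F_{r,s}=\sum_{n<\delta}n!\,x^n+\delta!\,x^\delta J_0,
\]
where $J_0$ is the finite continued fraction given by
\begin{align*}
1/J_h&=1-(2h+\delta+1)x-(h+1)(h+\delta+1)x^2J_{h+1}\qquad(0\le h<s-1),\\
1/J_{s-1}&=1-(r+s-1)x-\frac{rs\,x^2\,Q}{Q^2-A_rA_s}.
\end{align*}
Moreover, $F_{r,0}=\sum_{n<r-1}n!\,x^n+(r-1)!\,x^{r-1}/(1-A_r)$.
\end{theorem}

\begin{proof}
A permutation of length at least $\delta$ lies in $\C_{r,s}$ if and only if each of its excursions produces a member of $\W$. (For lengths below $r+s-2$ there are neither excursions nor forbidden corners.) By Proposition~\ref{fibre}, the admissible excursions have the generating function $W(rx,sx,x)$, which is given by Theorem~\ref{W}. Let $J_h$ count the admissible paths from height $h$ to height $h$ which never go lower. Cutting them at their returns to $h$ yields the recursion.

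The last formula, which counts the classes of \cite{barcucci,kremer}, follows from Proposition~\ref{trunc}, because $\C_{1,0}$ consists of the $132$-avoiding permutations.
\end{proof}

\begin{example}
For $r=s=1$ we obtain the numbers $1,2,6,23,101,477,\ldots$ of Albert and Brignall. For $\C_{2,1}$ the sequence begins $1,2,6,24,118,664,4052$, and for $\C_{2,2}$ it begins $1,2,6,24,120,716,4876$.
\end{example}

\begin{remark}\label{sharp}
For $r>s\ge1$ both square roots are needed. The polynomials $\Delta_r$ and $\Delta_s$ are nonconstant, squarefree and not proportional, so their square roots generate a field of degree $4$ over $\mathbb Q(x)$. The series $F_{r,s}$ is an invertible fractional linear function of $H=Q-A_rA_s/Q$ over $\mathbb Q(x)$. From $A_k=kx+kx^2+O(x^3)$ we get $H=1-(r+s+1)x+O(x^2)$. The three other choices of signs for the roots give
\[
1+(r/s-s-1)x+O(x^2),\qquad 1+(s/r-r-1)x+O(x^2),\qquad O(x).
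\]
All three differ from $H$, so $F_{r,s}$ has degree exactly $4$.
\end{remark}

\sect{Arbitrary conditions on the corners}

We now show that no further irrationalities occur, whatever the condition is.

\begin{theorem}\label{main}
Let $U$ be a nonempty upper set of types, with least rank $r$ and least dual rank $s$. Then the generating function of $\C(U)$ lies in $\K=\mathbb Q(x,\sqrt{\Delta_r},\sqrt{\Delta_s})$. In particular, it is algebraic of degree at most $4$, and it is rational if $r=s=0$.
\end{theorem}

The map $\Phi$ will reduce the problem to $r,s\le1$. In that case we encode the simple permutations by a regular language and inflate them, as was done for $\C_{1,1}$ in \cite{ab}.

Let $G_\pi$ be the multigraph on the dots with one edge for each pair of consecutive positions and one for each pair of consecutive values. Write $\partial X$ for the number of edges leaving a set $X$ of dots. This number is subadditive under unions and intersections, and it is at most $4$ for a block. The \emph{cutwidth} of $G_\pi$ is the least $w$ for which the dots can be ordered so that every final segment $Y$ has $\partial Y\le w$. The \emph{cost} of the cut after a row or column is $\partial X$, where $X$ is the set of dots on one side.

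\begin{lemma}\label{cheap}
Let $V$ be an upper set containing $(1,N,N,N)$ and $(N,N,N,1)$, and let $\pi\in\C(V)$. If $(i,j)$ is a corner with $a,d\ge1$, then the cut after row $i$ or the cut after column $j$ costs at most $7N$.
\end{lemma}

\begin{proof}
The two costs are $e_{ac}+e_{bd}+2$ and $e_{ab}+e_{cd}+2$, where $e_{ac}$ is the number of edges between the quadrants counted by $a$ and $c$, and so on. We have $e_{ac}\le2\min(a,c)$, and likewise for the others. By hypothesis, $a,d<N$ or $b<N$ or $c<N$. The first case is clear, and the third follows from the second by taking inverses. For $b<N$ it suffices to show $\min(e_{ac},e_{cd})\le4N+1$. We only use that no corner has all four coordinates at least $N$.

Suppose that $e_{ac},e_{cd}\ge4N+2$. Then at least $2N+1$ values $y<j$ satisfy $\pi^{-1}_y>i\ge\pi^{-1}_{y+1}$. Fix one with at least $N$ such values $y'$ on each side. Likewise fix $k>i$ with $\pi_k>j\ge\pi_{k+1}$, with at least $N$ such positions $k'>i$ on each side.

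Let $i'\ge i$ be maximal with $\pi_i,\ldots,\pi_{i'}>y$. Then $(i',y)$ is a corner. The values $y'+1$ give it at least $N$ northwest and $N$ northeast dots, and the values $y'<y$ give it at least $N$ southwest dots. So its dual rank is less than $N$. In view of the entries $\pi_{k'}$ with $k'>k$, this forces $i'>k$. Hence $\pi^{-1}_y>k$.

Let $j'\le j$ be minimal such that the values $j'+1,\ldots,j+1$ all stand in positions at most $k$. Then $(k,j')$ is a corner. The entries $\pi_{k'}$ give it at least $N$ northeast and $N$ southeast dots, and the entries $\pi_{k'+1}$ with $k'>k$ give it at least $N$ southwest dots. So its rank is less than $N$. In view of the values $y'+1$ with $y'<y$, this forces $j'<y$. Hence $\pi^{-1}_y\le k$, a contradiction.
\end{proof}

\begin{lemma}\label{width}
For $V$ as in Lemma~\ref{cheap}, the graphs of the simple permutations in $\C(V)$ have bounded cutwidth.
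\end{lemma}

\begin{proof}
{\bf 1)} \emph{Every $\tau\in\C_{1,1}$ with $|\tau|\ge2$ can be partitioned into a sequence of proper blocks so that the union of each initial segment of the sequence has $\partial\le16$.}

If $\tau$ is skew decomposable, two blocks suffice. Otherwise apply the reductions of Section 3 until $12$ remains, and then remove its two entries one at a time. During the reductions, every deleted entry lies in a gap of the remaining permutation next to its first or its largest entry, both by position and by value. Indeed, (i) and (ii) keep these two entries and only enlarge the gaps next to them. In (iii), the gaps next to the deleted maximum merge into the gap after the first entry (by position) and the gap above the new maximum (by value). Case (iv) is symmetric.

So the deleted entries always occupy at most four intervals of positions and four of values. A piece removed in (i) or (ii) contains neither of the two distinguished entries. It is therefore not interrupted by earlier deletions, and it is a block of $\tau$.

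{\bf 2)} \emph{Let some entries of $\tau\in\C_{1,1}$ be marked, so that every proper block with at least two entries contains a mark. Then a block with $\mu$ marks has an ordering whose final segments satisfy $\partial\le28(\mu+1)$ in $G_\tau$.}

We use induction on the size of the block; single entries are trivial. Partition the block by 1), move a part with the most marks to the end, and order each part by induction. Final segments inside the last part satisfy the bound. Any other final segment is the union of three sets: the last part, with $\partial\le4$; a final union of parts in the original order, with $\partial\le16+4$; and a final segment of one further part. If $\mu\ge1$, this further part has at most $\mu-1$ marks and contributes at most $28\mu$. If $\mu=0$, it is a single entry and contributes at most $4$.

{\bf 3)} Let $\pi\in\C(V)$ be simple, and put $w=7N$. Divide the array into cells by all row and column cuts of cost at most $w$, and order the cells lexicographically. Every final union of cells has $\partial\le3w$, and the set $X$ of dots in one cell has $\partial X\le4w$.

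The pattern $\tau$ of $X$ lies in $\C_{1,1}$. Otherwise, by Lemmas~\ref{lift} and \ref{cheap}, a cut of cost at most $w$ would separate two dots of $X$. Mark the at most $4w$ dots of $X$ having a neighbour outside $X$. A proper block of $\tau$ without marks is a proper block of $\pi$, hence a single entry. So 2) applies. Every edge of $G_\pi$ inside $X$ is an edge of $G_\tau$. Ordering each cell by 2) therefore gives cutwidth at most $7w+28(4w+1)$.
\end{proof}

Next consider permutations whose dots carry labels from a finite set. A set of these is \emph{definable} if it is described by a sentence of monadic second-order logic in the labels and the orders by position and by value. We use the theorem of B\"uchi, Elgot and Trakhtenbrot \cite{buchi}: a set of words described by such a sentence, in the letters and their order, is a regular language. The next lemma is a tool for which we claim no novelty. It combines the pebbling procedure of Cattell, Dinneen and Fellows \cite{cdf} with Braunfeld's use of logic to select one word per permutation \cite{braunfeld}.

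\begin{lemma}\label{rational}
A definable set of labelled permutations of bounded cutwidth has a rational generating function, with one variable for each label.
\end{lemma}

\begin{proof}
Cutwidth does not grow under taking subgraphs or suppressing vertices of degree two, and it is unbounded on complete binary trees. So there is an $h$ such that none of our graphs contains a subdivision of the complete binary tree of height $h$.

We visit the dots in a canonical order, starting with the first entry. We maintain an ordered rooted tree of height at most $h$, whose nodes are visited dots and have at most two children each. Initially it consists of the first entry. In each step, take the first node in preorder which has depth less than $h$ and at most one child. If it has an unvisited neighbour, visit the first one, in a fixed order of the four directions, and append it as a child. If not, delete the node from the tree and let its child, if any, take its place.

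The visited part of the graph always contains a subdivision of the tree, so a suitable node exists until the tree is empty. Every visited dot with an unvisited neighbour is in the tree. As the graph is connected, all dots are visited.

When a dot is visited, give it the least name in $\{1,\ldots,2^{h+1}\}$ not used in the tree. Write down a letter recording its label, its name, the names and directions of its visited neighbours, and the current tree of names. A neighbour's name refers to the latest earlier letter with that name. So the two successor relations of the permutation, and hence its two orders, can be defined in the resulting word.

A word arises from a member of our set if and only if these relations form two linear orders, the defining sentence holds, and the letters follow the procedure. The last condition is definable, because each move depends only on the tree and on which neighbours of its nodes have been visited. These words therefore form a regular language, in label-preserving bijection with our set.
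\end{proof}

Now fix $r$, $s$ and $\K$ as in Theorem~\ref{main}. Call a nonempty upper set $V$ \emph{reduced} if $r(V)\le\min(r,1)$ and $s(V)\le\min(s,1)$. The \emph{$V$-weight} of $\pi$ is $x^{|\pi|}$, multiplied by $r^{\lmin(\pi)}$ if $r(V)=1$ and by $s^{\rmax(\pi)}$ if $s(V)=1$.

\begin{lemma}\label{reduced}
Let $V$ be reduced. The total $V$-weights $F$, $F^\oplus$ and $F^\ominus$ of the nonempty, the sum decomposable and the skew decomposable members of $\C(V)$ lie in $\K$.
\end{lemma}

\begin{proof}
Let $N$ bound the coordinates of the minimal elements of $V$. For an offset $e$, let $V-e$ be the set of types $t$ with $t+e\in V$. This set is reduced and contains $V$. It depends only on the coordinates of $e$ truncated at $N$, so there are finitely many such sets. By induction we may assume the lemma for all $V-e\ne V$. Note that $V-e=V$ only if membership in $V$ is independent of every coordinate in which $e$ is positive.

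By the substitution decomposition \cite{aa}, a permutation of length at least $2$ has exactly one representation of one of three kinds: $\beta_1\oplus\beta_2$ with $\beta_1$ sum indecomposable; $\beta_1\ominus\beta_2$ with $\beta_1$ skew indecomposable; or an inflation of a simple permutation of length at least $4$. Let $F^*$ be the weight of the members of the third kind. Then $F$ is the sum of $F^\oplus$, $F^\ominus$, $F^*$ and a monomial.

By Lemma~\ref{infl}, $\sigma[\beta_1,\ldots,\beta_k]$ lies in $\C(V)$ if and only if the corners inherited from $\sigma$ are allowed and $\beta_l\in\C(V-e_l)$ for all $l$, where $e_l$ is the offset of $\beta_l$. Its $V$-weight is the product of the $(V-e_l)$-weights of the blocks. Indeed, a block contributes its left-to-right minima exactly when its northwest offset is $0$. In that case $r(V-e_l)=r(V)$, and otherwise $r(V-e_l)=0$. The same applies to maxima.

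Label the $l$th dot of $\sigma$ with the pair $(\min(|\beta_l|,N),V-e_l)$. Whether a labelling is consistent, and whether the inherited corners are allowed, is decided by counting in quadrants up to $N$. Simplicity is definable as well. So the admissibly labelled simple permutations of length at least $4$ form a definable set. They lie in $\C(V)$, and by Lemmas~\ref{width} and \ref{rational} their generating function is rational.

We obtain $F^*$ by substituting for each label the weight of the blocks it permits. This weight is a monomial, or the series of $\C(V-e)$ minus a polynomial. Similarly, $F^\oplus$ and $F^\ominus$ are finite sums of products of two such weights, the first restricted to indecomposable blocks. This gives three equations for $F^\oplus$, $F^\ominus$ and $F^*$, in which the unknowns enter only through blocks with $V-e=V$. In each case below they become linear over $\K$. The coefficients of the unknowns on the right-hand sides have no constant term, so the solution is unique and lies in $\K$.

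Suppose that $V$ depends on at least two coordinates. Every entry of a simple permutation of length at least $4$ belongs to an inversion and to a noninversion. So its offset $e$ is positive in one of $a,d$ and in one of $b,c$. If $V-e=V$, then $V$ depends on exactly the other two coordinates, and these vanish in $e$. This singles out the first, the last, the smallest or the largest entry. Hence the equation for $F^*$ is linear.

The equation for $F^\oplus$ is linear too, unless $V$ is independent of both $a$ and $d$. In that event $F^\ominus$ and $F^*$ involve only sets $V-e\ne V$. So the weight of the sum indecomposable members is known, and the equation for $F^\oplus$ is again linear. The same argument applies to $F^\ominus$, with $b$ and $c$ in place of $a$ and $d$.

Finally, suppose that $V$ depends on at most one coordinate. For $V=\{a\ge1\}$ we have $F=A_r/(1-A_r)$, and for $V=\{d\ge1\}$ we have $F=A_s/(1-A_s)$. For $V=\{b\ge p\}$ with $p\ge1$, Lemma~\ref{lift} shows that $\C(V)$ consists of the permutations in which no entry is preceded by $p$ larger ones. There are $\prod_{k=1}^n\min(k,p)$ of length $n$, so $F$ is rational. The case $V=\{c\ge p\}$ follows by taking inverses. Once $F$ is known, the equations for $F^\oplus$ and $F^\ominus$ are linear.
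\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By the half-turn we may assume $r\ge s$. If $r=0$, then $U$ is reduced and Lemma~\ref{reduced} applies; note that $\Delta_0=(1-x)^2$. Otherwise put $s'=\max(s,1)$, $\Phi=\psi_{s'}\circ\phi_r$ and $V=U-(r-1,0,0,s'-1)$. Then $V$ is reduced, with $r(V)=1$ and $s(V)=\min(s,1)$. By Proposition~\ref{trunc}a, and because $\psi_1$ is the identity, a permutation $\pi$ of length at least $r+s'-2$ lies in $\C(U)$ exactly when $\Phi(\pi)\in\C(V)$. It remains to show that
\begin{equation}\label{sum}
\sum_{\sigma\in\C(V)}|\Phi^{-1}(\sigma)|\,x^{|\sigma|}\in\K.
\end{equation}

Write $\sigma=\gamma_1\ominus\cdots\ominus\gamma_k$ with skew indecomposable summands. The corners between summands have rank $0$ and are allowed. So $\sigma\in\C(V)$ if and only if each $\gamma_l$ lies in $\C(V-(0,b_l,c_l,0))$, where $b_l$ and $c_l$ are the total lengths before and after it.

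Take $N$ as in Lemma~\ref{reduced}. At each cut between summands, and at both ends, record the total lengths on the two sides, truncated at $N$. A summand $\gamma$ leads from the state $(b,c)$ to the state $(b',c')$ when
\[
b'=\min(b+|\gamma|,N),\qquad c=\min(c'+|\gamma|,N),\qquad\gamma\in\C(V-(0,b,c',0)).
\]
Give this transition the weight $\sum M(\gamma)x^{|\gamma|}$, summed over all such skew indecomposable $\gamma$, with $M$ formed for $r$ and $s'$. By Lemma~\ref{reduced}, this is a matrix over $\K$ without constant term. By Proposition~\ref{fibre}, the series \eqref{sum} is an integer combination of the entries of the total weight of all walks from a state $(0,c)$ to a state $(b,0)$. There are finitely many states, so this total weight is obtained by inverting a matrix over $\K$.
\end{proof}

\sect{Perspectives}

By Remark~\ref{sharp}, the degree bound in Theorem~\ref{main} is attained whenever $r>s\ge1$ and the class is $\C_{r,s}$. We have not shown that the generating function of $\C(U)$ generates all of $\K$ for every $U$. In particular, we do not know whether it can be rational when $r+s>0$.

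For general $U$, the proof gives the generating function through large linear systems and not in closed form. The next case to consider is an upper set with a single minimal element $(r,p,q,s)$, of which Theorem~\ref{formula} treats $p=q=1$. Proposition~\ref{trunc} has an analogue for each of the four quadrants. Can the four maps be combined into one formula?

\end{document}
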